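\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tn}{|\hspace{-0.5mm}|\hspace{-0.5mm}|}
\newcommand{\Vu}{\tn V\tn_\mu}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Radiative corrections from an energy estimate]
{Radiative corrections for a tracer particle:\\ a short proof by an energy estimate}
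\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ardenas and Mitrouskas showed that a tracer particle coupled to a fast Bose
field, initially in its vacuum, moves with a dispersion relation that solves a
self-consistent equation. We give a short proof that covers massless and massive
fields, and all orders of the approximation, at once. The error is controlled by
the residual of a trial vector, measured in the norm dual to the energy norm. In
this norm, the standard bound for an annihilation operator is the only field
estimate needed. The resulting inequality is sharper than the original ones. We
also show that the constant in the original massive bound cannot be uniform as
the boson mass tends to infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A particle that is too slow to radiate is still affected by the field it couples
to. It emits and reabsorbs virtual bosons, and this changes the way its energy
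depends on its momentum. C\'ardenas and Mitrouskas \cite{CM} turned this picture
into a norm approximation for the dynamics of a Nelson type model. The aim of the
present article is to give a simpler proof of their result.

The model acts on $\mathscr H=L^2(\R^3,\mathrm dX)\otimes\F$, where $\F$ is the
symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and canonical
operators $b_k,b_k^*$. Its Hamiltonian is
\begin{equation}\label{eq:H}
H=-\Delta_X+T+\mu^{1/2}\int_{\R^3}V(k)\big(e^{ik\cdot X}b_k+e^{-ik\cdot X}b_k^*\big)\dd k ,
\qquad T=\mu\int_{\R^3}\omega(k)\,b_k^*b_k\dd k .
\end{equation}
Here $\omega(k)=\sqrt{k^2+m^2}$ with $m\ge0$, and the large parameter $\mu$ is the
propagation speed of the field. We write $p=-i\nabla_X$ and
$P=\int k\,b_k^*b_k\dd k$, and use $p$ also for the Fourier variable. The guiding
example is the Nelson form factor
\begin{equation}\label{eq:Nelson}
V(k)=\omega(k)^{-1/2}\,\mathbf 1(|k|\le\Lambda).
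\end{equation}

\subsection{Description of main results}
For each odd $n$, a function $g_n$ is defined in \cite{CM} through a fixed point
equation. The statement to be proved is that
\[
e^{-itH}(\vp\otimes\Omega)\approx e^{-it(p^2-g_n(p))}\vp\otimes\Omega
\qquad\text{as }\mu\to\infty .
\]
Theorem \ref{thm:main} gives one error bound for all $m\ge0$ and all odd $n$. For
\eqref{eq:Nelson}, the error is small when $|t|\ll(\mu/\log\mu)^{1/2}$ if $m=0$,
and when $|t|\ll\mu^{(n+1)/2}$ if $m>0$ is fixed. The two main theorems of
\cite{CM} follow as Corollaries \ref{cor:massless} and \ref{cor:massive}. In the
massive case, the dependence of the constant on $m$ requires a correction, which
is explained in Remark \ref{rem:K}.

\subsection{Discussion}
At fixed total momentum, we have to show that $\Omega$ is almost invariant under
$e^{-itL}$. Here $L=D+W$ is the Hamiltonian minus the effective energy, $D$ is a
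positive multiplication operator and $W$ is the interaction. The equation for
$g_n$ says that a truncated perturbation series $u$ almost solves $Lu=0$.

The usual way to exploit this is the bound $\|(e^{-itL}-1)u\|\le|t|\,\|Lu\|$. It
is wasteful here, because $\|W\Omega\|$ is of size $\mu^{1/2}$. As a quadratic
form, however, $W$ is bounded by $D$ \emph{uniformly in $\mu$ and $m$}. The
spectral theorem then gives
\[
\|(e^{-itL}-1)u\|\le C(1+|t|)\,\|D^{-1/2}Lu\| .
\]
The same uniform bound estimates the right side: from the second order on, each
order of the series costs a factor $C(1+\mu m)^{-1/2}$, whether it creates or
annihilates a boson. Thus we never need to count bosons, estimate contractions or
distinguish between ranges of the mass.

\medskip
\noindent\textbf{Organization of the article.}
Section \ref{sec:results} contains the statements and a comparison with the
literature. Section \ref{sec:energy} proves the energy estimate and Section
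\ref{sec:g} the basic properties of $g_n$. The proofs are completed in Section
\ref{sec:proof}. Appendix \ref{app} concerns large masses and is not needed for
the rest. No result of \cite{CM} is used.

\section{Main results}\label{sec:results}

Our hypotheses are those of \cite{CM}.

\begin{condition}\label{c1}
The function $\vp\in L^2(\R^3)$ is normalized, and $\hat\vp$ is supported in
$\{|p|\le\ve\mu\}$ for a fixed $0<\ve<\frac12$.
\end{condition}

\begin{condition}\label{c2}
The form factor $V\ne0$ is real and rotationally symmetric, and both $\|V\|$ and
$a:=\||k|^{-1/2}V\|$ are finite. All norms of functions are $L^2$ norms.
\end{condition}

\noindent\textit{Convention.} Unless we say otherwise, $C$ denotes a positive
number that depends only on $\ve$, $\|V\|$ and $a$. We fix $\mu_0\ge1$, depending
only on $V$, such that
\begin{equation}\label{eq:mu0}
\int_{\R^3}\frac{V(k)^2\dd k}{2|k|+(k^2+1)/\mu_0}\ge\frac{a^2}4 .
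\end{equation}
This is possible because the integral increases to $a^2/2$ as $\mu_0\to\infty$.

\medskip
To define the generator, we introduce the operators
\[
A=\mu^{1/2}\int_{\R^3}V(k)b_k\dd k,\qquad W=A+A^*,\qquad
Q=1-|\Omega\rangle\langle\Omega|
\]
on $\F$. For $|p|<\mu/2$ and $x>0$, we further set
\[
D=D(p,x)=T+(p-P)^2-p^2+x,\qquad R=QD^{-1}.
\]
On each sector of fixed boson number, $T$, $P$ and $D$ are multiplication
operators, and $W$ is bounded. Since $|P|\le T/\mu$, we have
\begin{equation}\label{eq:Dlower}
D\ge(1-2|p|/\mu)\,T+x .
\end{equation}
In particular, $R$ is bounded.

\begin{definition}\label{def:g}
Let $n\in\mathbb N$ be odd. For $|p|<\mu/2$, let $g_n(p)$ be the positive solution
$x$ of
\begin{equation}\label{eq:F}
x=F_n(p,x):=\sum_{j=1}^n\big\langle\Omega,W(RW)^j\Omega\big\rangle .
\end{equation}
For $|p|\ge\mu/2$, let $g_n(p)=0$.
\end{definition}

Existence and uniqueness are proved in Lemma \ref{lem:g}. The terms with even $j$
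vanish, because $W$ changes the parity of the boson number. The first term is
\begin{equation}\label{eq:F1}
F_1(p,x)=\int_{\R^3}\frac{\mu V(k)^2\dd k}{\mu\omega(k)+(p-k)^2-p^2+x}.
\end{equation}

\begin{remark}
These are the generators of \cite[Definitions 2.1 and 2.3]{CM}. To see this,
expand each $W$ in \eqref{eq:F}, and label the $i$th factor from the right by
$\sigma(i)=1$ if it is $A^*$ and by $\sigma(i)=-1$ if it is $A$. Because of the
projections $Q$, a sequence $\sigma$ contributes only if its partial sums are
positive until the last one, which is zero. By the commutation relations, the
$\ell$th factor $R$ acts as the reciprocal of
\[
\textstyle\mu\sum_{i\le\ell}\sigma(i)\omega(k_i)
+\big(p-\sum_{i\le\ell}\sigma(i)k_i\big)^2-p^2+x .
\]
This gives the formula of \cite{CM} term by term.
\end{remark}

We compare the two evolutions
\[
\Psi(t)=e^{-itH}(\vp\otimes\Omega),\qquad
\Psi^{(n)}_\eff(t)=e^{-it(p^2-g_n(p))}\vp\otimes\Omega ,
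\]
and express the error through the norm $\Vu:=\|(\omega+\mu^{-1})^{-1}V\|$.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c1} and \ref{c2}. There is a constant $C$, depending only
on $\ve$ and $a$, such that
\begin{equation}\label{eq:main}
\big\|\Psi(t)-\Psi^{(n)}_\eff(t)\big\|
\le C^n\,\frac{\Vu}{\mu^{1/2}}\bigg(1+\frac{|t|}{(1+\mu m)^{n/2}}\bigg)
\end{equation}
for all $\mu\ge\mu_0$, all $m\ge0$, all odd $n\in\mathbb N$ and all $t\in\R$.
\end{theorem}

\subsection{Massless fields}
The case $m=0$, $n=1$ contains \cite[Theorem 2.2]{CM}, which reads as follows.

\begin{corollary}\label{cor:massless}
Assume Conditions \ref{c1} and \ref{c2}, and let $m=0$. For $\mu\ge\mu_0$ and
$t\in\R$,
\[
\big\|\Psi(t)-\Psi^{(1)}_\eff(t)\big\|
\le C\bigg(\frac{\Vu}{\mu^{1/2}}+|t|\,\frac{\Vu^2}{\mu^{1/2}}\bigg).
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} has one factor $\Vu$ fewer in the time-dependent term. For
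\eqref{eq:Nelson} one has $\Vu^2=O(\log\mu)$, so \eqref{eq:main} also gives the
refined bound $C(\log\mu/\mu)^{1/2}(1+|t|)$. In \cite[Appendix A]{CM}, this bound
is obtained from a further expansion.
\end{remark}

\subsection{Massive fields}
For $m\ge\mu^{-1}$, we recover the estimate of \cite[Theorem 2.4]{CM}.

\begin{corollary}\label{cor:massive}
Assume Conditions \ref{c1} and \ref{c2}. Let $\mu\ge\mu_0$ and $m\ge\mu^{-1}$, and
let $K$ be any number with
\begin{equation}\label{eq:K}
\|V\|\le K\,\Vu .
\end{equation}
Then, for all odd $n$ and all $t\in\R$, with $C$ depending also on $K$,
\begin{equation}\label{eq:massive}
\begin{split}
\big\|\Psi(t)-\Psi^{(n)}_\eff(t)\big\|\le C^n\sqrt{n!}\,\bigg(&
\frac{\Vu}{\mu^{1/2}}+\frac{\Vu^n}{\mu^{1/2}(\mu m)^{(n-1)/2}}\\
&+\frac{|t|}{\mu^{1/2}}\,\frac{\Vu^{n+1}}{(\mu m)^{(n-1)/2}}
\min\Big\{1,\frac{\Vu}{\mu^{1/2}m}\Big\}\bigg).
\end{split}
\end{equation}
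The factor $\sqrt{n!}$ and the second summand can both be omitted.
\end{corollary}

\begin{remark}\label{rem:K}
The number $K$ can be chosen independently of $\mu$ and $m$ as long as $m$ stays
bounded. For $m\le m_0$ one can take $K=\|V\|/\|(|k|+m_0+1)^{-1}V\|$. For
$m\le1/\mu_0$ one can take $K=8\|V\|^2/a^2$, by \eqref{eq:nulower} below.

The statement in \cite{CM} does not mention $K$. Its proof does use \eqref{eq:K},
with $K$ treated as a constant; see the footnote in \cite[Section 6.2]{CM}. Such a
dependence cannot be avoided: Proposition \ref{prop:large} shows that
\eqref{eq:massive} is false if one asks for a single $C$ for all $m\ge\mu^{-1}$.
The constant in Theorem \ref{thm:main} is uniform in $m$ without restriction.
\end{remark}

\subsection{Comparison with previous results}\

\smallskip
\noindent(1) The scaling \eqref{eq:H} goes back to Davies \cite{Davies}, who
proved convergence of the dynamics at fixed times. Hiroshima \cite{Hiroshima}
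combined it with the removal of the ultraviolet cutoff. A convergence rate for the
renormalized two-particle model is obtained in \cite{CM2}.

\smallskip
\noindent(2) The closest work is \cite{CM}, to which the generators $g_n$, the
norm $\Vu$ and the approximation itself are due. The proof there iterates an
integration by parts in Duhamel's formula. The resulting vectors are split
according to the sequence $\sigma$ and estimated through their integral kernels,
with one resolvent bound for creation and another for annihilation. Massless
fields, small masses and large masses are then treated in turn. The terms of our
trial vector are the same vectors, taken at fixed total momentum, and they
correspond to the classical Brillouin--Wigner series. What changes is the norm in
which they are measured. Proposition \ref{prop:energy} replaces the iterated
expansion, and the one-line recursion \eqref{eq:rec} replaces the kernel estimates
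of \cite[Section 7]{CM}. We do not revisit the polynomial generators of \cite{CM},
nor the longer time scales for less singular form factors in its appendix.

\smallskip
\noindent(3) Our tools are classical. The reduction to fixed total momentum is due
to Lee, Low and Pines \cite{LLP}, and \eqref{eq:A} is a standard bound, familiar
from the work of Nelson \cite{Nelson}. Form bounds and conservation of energy have
been used to control Duhamel terms in \cite{FS,Griesemer,CM2}, and stability
estimates in the dual of the form domain appear, for instance, in \cite{BLP}.
Proposition \ref{prop:energy} is an elementary variant of these ideas. Our
contribution is the observation that it reduces the present problem to
\eqref{eq:A}.

\section{The energy estimate}\label{sec:energy}

We begin with an abstract inequality.

\begin{proposition}\label{prop:energy}
Let $D$ and $L$ be self-adjoint operators with the same domain, and let $D$ be
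positive with bounded inverse. Suppose that $D\le2L+4\beta^2$ on this domain, for
some $\beta>0$. Then, for $u\in\Dom L$ and $t\in\R$,
\[
\|(e^{-itL}-1)u\|\le\big(\beta^{-1}+2\beta|t|\big)\,\|D^{-1/2}Lu\| .
\]
\end{proposition}

\begin{proof}
Let $f(\lambda)=(e^{-it\lambda}-1)/\lambda$, extended continuously to $\lambda=0$.
Then $|f(\lambda)|\le|t|$ and $|\lambda f(\lambda)|\le2$. For a unit vector $\phi$,
the vector $\chi=f(L)^*\phi$ therefore lies in $\Dom L$, with $\|\chi\|\le|t|$ and
$\|L\chi\|\le2$. Hence
\[
\|D^{1/2}\chi\|^2\le2\langle\chi,L\chi\rangle+4\beta^2\|\chi\|^2
\le4|t|+4\beta^2t^2\le\big(\beta^{-1}+2\beta|t|\big)^2 .
\]
The claim follows from
$\langle\phi,(e^{-itL}-1)u\rangle=\langle D^{1/2}\chi,D^{-1/2}Lu\rangle$.
\end{proof}

Next, we check the hypothesis for our model. From now on,
\[
\delta:=1-2\ve,\qquad\beta:=a\,\delta^{-1/2}.
\]

\begin{lemma}\label{lem:A}
Let $|p|\le\ve\mu$, $x>0$ and $D=D(p,x)$. For $\psi\in\Dom D$,
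\begin{equation}\label{eq:A}
\|A\psi\|\le\beta\|D^{1/2}\psi\|,\qquad\|D^{-1/2}A^*\psi\|\le\beta\|\psi\| .
\end{equation}
Moreover, $L=D+W$ is self-adjoint on $\Dom D$ and satisfies $D\le2L+4\beta^2$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:Dlower},
\[
\|A\psi\|\le\mu^{1/2}\int_{\R^3}|V(k)|\,\|b_k\psi\|\dd k
\le\|\omega^{-1/2}V\|\,\|T^{1/2}\psi\|\le\beta\|D^{1/2}\psi\| .
\]
The second bound in \eqref{eq:A} is the adjoint of the first. Since
$\|A^*\psi\|^2=\|A\psi\|^2+\mu\|V\|^2\|\psi\|^2$, the operator $W$ is
infinitesimally $D$-bounded, and the Kato--Rellich theorem applies. Finally,
\[
|\langle\psi,W\psi\rangle|\le2\|\psi\|\,\|A\psi\|
\le\tfrac12\|D^{1/2}\psi\|^2+2\beta^2\|\psi\|^2 . \qedhere
\]
\end{proof}

\section{Analysis of the effective generator}\label{sec:g}

Apart from its defining equation, we need only a lower bound on $g_n$. It supplies
the infrared regularization in $\Vu$.

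\begin{lemma}\label{lem:g}
Let $n$ be odd and $|p|<\mu/2$. Equation \eqref{eq:F} has exactly one positive
solution $g_n(p)$, which is measurable in $p$. If $\mu\ge\mu_0$, then
\begin{equation}\label{eq:glower}
g_n(p)+\mu m\ge\min\{1,a^2/4\}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying each wave function in $\F$ by $\prod_i\operatorname{sgn}V(k_i)$, with
$\operatorname{sgn}0:=1$, defines a unitary that fixes $\Omega$, commutes with $R$
and turns $V$ into $|V|$. We may thus assume $V\ge0$. Then $W$ preserves pointwise
nonnegativity, and $R$ multiplies by a nonnegative function that is nonincreasing
in $x$. Consequently, each term of $F_n$ is nonnegative and nonincreasing in $x$.
It is also continuous, because $R$ is norm continuous in $x>0$. As
$F_n\ge F_1>0$, the function $x-F_n(p,x)$ increases strictly from negative values
to $+\infty$, and so it has exactly one zero. Measurability follows because
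$g_n(p)>x$ if and only if $F_n(p,x)>x$.

For \eqref{eq:glower}, write $g=g_n(p)$ and suppose that $g+\mu m\le1$. At $x=g$,
the denominator in \eqref{eq:F1} is then at most $2\mu|k|+k^2+1$. By
\eqref{eq:mu0}, we conclude that $g\ge F_1(p,g)\ge a^2/4$.
\end{proof}

\section{Effective dynamics}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
The unitary $e^{iX\cdot P}$ fixes all vectors $\vp\otimes\Omega$. It transforms
$p$ into $p-P$ and $e^{ik\cdot X}b_k$ into $b_k$. After a Fourier transform in
$X$, it therefore turns $H$ into the direct integral of the operators
$(p-P)^2+T+W$. Subtracting $p^2-g_n(p)$ in each fiber gives
\begin{equation}\label{eq:fiber}
\big\|\Psi(t)-\Psi_\eff^{(n)}(t)\big\|^2
=\int_{|p|\le\ve\mu}|\hat\vp(p)|^2\,\|(e^{-itL}-1)\Omega\|^2\dd p ,
\end{equation}
where $L=D+W$ and $D=D(p,g_n(p))$. We fix $|p|\le\ve\mu$ and write $g=g_n(p)$.

On the range of $Q$ we have $T\ge\mu m$. With
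$c:=\frac\delta2\min\{1,a^2/4\}$, it follows from \eqref{eq:Dlower} and
\eqref{eq:glower} that
\begin{equation}\label{eq:gap}
D\ge\tfrac\delta2(T+\mu m+g)\ge c\,(T+1)\ge c\,(1+\mu m)=:\gamma
\qquad\text{on }Q\F .
\end{equation}

\smallskip
\textit{The trial vector.} Define
\[
\psi_j=(-RW)^j\Omega\quad(j\ge0),\qquad u=\psi_0+\dots+\psi_{n+1}.
\]
Each $\psi_j$ has at most $j$ bosons and lies in $\Dom D$, and $\psi_j\in Q\F$ for
$j\ge1$. By construction,
\[
D\psi_{j+1}+W\psi_j=\langle\Omega,W\psi_j\rangle\,\Omega .
\]
We sum this identity over $0\le j\le n+1$. Since $D\Omega=g\Omega$, the left sides
add up to $Lu-g\Omega+D\psi_{n+2}$. On the right, only odd $j$ contribute, and
their sum is $-F_n(p,g)\Omega=-g\Omega$. Thus
\begin{equation}\label{eq:residual}
Lu=-D\psi_{n+2}.
\end{equation}

\smallskip
\textit{Error analysis.} The vector $\psi_1=-D^{-1}A^*\Omega$ has exactly one
boson, so \eqref{eq:gap} gives
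\begin{equation}\label{eq:psi1}
\|\psi_1\|\le c^{-1}\mu^{1/2}\|(\mu\omega+1)^{-1}V\|=c^{-1}\mu^{-1/2}\,\Vu .
\end{equation}
Since $QA\psi_1=0$, we have $D^{1/2}\psi_2=-D^{-1/2}A^*\psi_1$. Hence
$\|D^{1/2}\psi_2\|\le\beta\|\psi_1\|$ by \eqref{eq:A}. For $j\ge2$, the bounds
\eqref{eq:A} and \eqref{eq:gap} give
\begin{equation}\label{eq:rec}
\|D^{1/2}\psi_{j+1}\|=\|QD^{-1/2}(A^*+A)\psi_j\|
\le\beta\|\psi_j\|+\gamma^{-1/2}\|A\psi_j\|\le q\,\|D^{1/2}\psi_j\| ,
\end{equation}
where $q:=2\beta\gamma^{-1/2}$. By induction and \eqref{eq:gap},
\begin{equation}\label{eq:psij}
\|D^{1/2}\psi_j\|\le\beta q^{j-2}\|\psi_1\|,\qquad
\|\psi_j\|\le q^{j-1}\|\psi_1\|\qquad(j\ge2).
\end{equation}

\smallskip
\textit{Conclusion.} By Lemma \ref{lem:A}, we may apply Proposition
\ref{prop:energy} to $u$. Together with \eqref{eq:residual} and \eqref{eq:psij},
this yields
\begin{align*}
\|(e^{-itL}-1)\Omega\|
&\le2\|u-\Omega\|+\big(\beta^{-1}+2\beta|t|\big)\|D^{1/2}\psi_{n+2}\|\\
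&\le\Big(2\sum_{j=0}^nq^j+\big(1+2\beta^2|t|\big)q^n\Big)\|\psi_1\| .
\end{align*}
Now $q=2\beta c^{-1/2}(1+\mu m)^{-1/2}$, and $\beta$ and $c$ depend only on $\ve$
and $a$. Inserting \eqref{eq:psi1} and integrating as in \eqref{eq:fiber} proves
\eqref{eq:main}. \qed

\subsection{Proof of the corollaries}
It remains to compare the right sides. If $m\le1/\mu_0$, then $\omega+\mu^{-1}$ is
at most twice the denominator in \eqref{eq:mu0}. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:nulower}
\|V\|\,\Vu\ge\int_{\R^3}\frac{V(k)^2\dd k}{\omega(k)+\mu^{-1}}\ge\frac{a^2}8 .
\end{equation}
In particular, $1\le C\Vu$ for $m=0$, and Corollary \ref{cor:massless} follows
from \eqref{eq:main}.

For Corollary \ref{cor:massive}, let $C$ depend also on $K$. From \eqref{eq:K} we
get $1\le C\Vu$ and $m\le\|V\|/\Vu\le K$. Therefore
$(\mu m)^{-1/2}\le C\Vu/(\mu^{1/2}m)$. Since also $(\mu m)^{-1/2}\le1$, we obtain
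\[
\frac1{(1+\mu m)^{n/2}}
\le\frac{C^n\,\Vu^n}{(\mu m)^{(n-1)/2}}\min\Big\{1,\frac{\Vu}{\mu^{1/2}m}\Big\}.
\]
Inserting this into \eqref{eq:main} gives \eqref{eq:massive}, without the
factorial and without the second summand. \qed

\appendix
\section{Effective dynamics for large masses}\label{app}

Here we justify the claim in Remark \ref{rem:K} that the constant in
\eqref{eq:massive} cannot be uniform in $m$.

\begin{proposition}\label{prop:large}
Fix $V$ as in Condition \ref{c2} and a normalized $\vp$ with $\hat\vp$ compactly
supported. Let $m\to\infty$, with any choice of $\mu=\mu(m)\ge m$, and let
$t=\pi\mu m^3/\|V\|^4$. Then $\|\Psi(t)-\Psi_\eff^{(1)}(t)\|\to2$, while the
expression in parentheses in \eqref{eq:massive} is $O(1/m)$ for $n=1$.
\end{proposition}

\begin{proof}
Condition \ref{c1} holds for large $m$. The second assertion follows from
$\Vu\le\|V\|/m$. The same bound and Theorem \ref{thm:main} give
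\[
\|\Psi(t)-\Psi^{(3)}_\eff(t)\|=O\big(\mu^{-1/2}m^{-1}+\mu^{-1}m^{1/2}\big)\to0 .
\]
By dominated convergence, it thus suffices to show that $t(g_3(p)-g_1(p))\to\pi$
for each fixed $p$. We suppress $p$ from the notation.

Let $d_\ell$ be the function by which $D(p,x)$ multiplies on the $\ell$-boson
sector. Then $G:=F_3-F_1=\|D^{-1/2}A^*D^{-1}A^*\Omega\|^2$ is given by
\[
G(x)=\frac{\mu^2}2\int_{\R^6}\frac{V(k_1)^2V(k_2)^2}{d_2(k_1,k_2)}
\Big(\frac1{d_1(k_1)}+\frac1{d_1(k_2)}\Big)^2\dd k_1\dd k_2 .
\]
Since $d_\ell\ge\delta\ell\mu m$, both $F_3$ and $\partial_xF_1$ tend to zero,
uniformly in $x>0$. In particular $g_3\to0$, so that $d_\ell/(\mu m)\to\ell$
pointwise at $x=g_3$. Dominated convergence gives $\mu m^3G(g_3)\to\|V\|^4$.
Finally,
\[
g_3-g_1=G(g_3)+F_1(g_3)-F_1(g_1)=G(g_3)+o(1)\,(g_3-g_1),
\]
and therefore $t(g_3-g_1)\to\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} A.~Balmaseda, D.~Lonigro and J.~M.~P\'erez-Pardo,
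\emph{On a sharper bound on the stability of non-autonomous Schr\"odinger
equations and applications to quantum control}, arXiv:2306.10203.

\bibitem{CM} E.~C\'ardenas and D.~Mitrouskas,
\emph{Radiative corrections to the dynamics of a tracer particle coupled to a Bose
scalar field}, Ann. Henri Poincar\'e (2025), arXiv:2405.05251. Numbering refers to
the arXiv version.

\bibitem{CM2} E.~C\'ardenas and D.~Mitrouskas,
\emph{The renormalized Nelson model in the weak coupling limit}, arXiv:2412.01670.

\bibitem{Davies} E.~B.~Davies,
\emph{Particle-boson interactions and the weak coupling limit},
J. Math. Phys. \textbf{20} (1979), 345--351.

\bibitem{FS} R.~L.~Frank and B.~Schlein,
\emph{Dynamics of a strongly coupled polaron},
Lett. Math. Phys. \textbf{104} (2014), 911--929.

\bibitem{Griesemer} M.~Griesemer,
\emph{On the dynamics of polarons in the strong-coupling limit},
Rev. Math. Phys. \textbf{29} (2017), 1750030.

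\bibitem{Hiroshima} F.~Hiroshima,
\emph{Weak coupling limit and removing an ultraviolet cutoff for a Hamiltonian of
particles interacting with a quantized scalar field},
J. Math. Phys. \textbf{40} (1999), 1215--1236.

\bibitem{LLP} T.~D.~Lee, F.~E.~Low and D.~Pines,
\emph{The motion of slow electrons in a polar crystal},
Phys. Rev. \textbf{90} (1953), 297--302.

\bibitem{Nelson} E.~Nelson,
\emph{Interaction of nonrelativistic particles with a quantized scalar field},
J. Math. Phys. \textbf{5} (1964), 1190--1197.

\end{thebibliography}

\end{document}
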